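\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\mathbf e}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\begin{document}

\centerline{\bf Exact transition point and order of the transition for the}
\centerline{\bf Potts model on directed Barab\'asi-Albert networks}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Abstract: Monte Carlo simulations of the Potts model with $q=3$ and $8$ states on directed Barab\'asi-Albert networks indicated a first-order transition for both connectivities studied, $z=2$ and $z=7$. Here the model is treated rigorously for all $q\ge3$ and $z\ge2$, with heat-bath sweeps through the sites in order of birth. For $z=2$ the reported transition does not exist: at every positive temperature the magnetisation decays as a power of the system size, with an exponent that we give in closed form. It also vanishes under random updating. For every $z\ge3$ the magnetisation jumps at a coupling $K_c$ determined by an explicit polynomial. Order and disorder then both have positive probability in a whole interval $K_c\le K<K_*$, where the susceptibility is proportional to the system size. The proofs rest on a convexity inequality for the heat-bath rule that involves three colours at a time.}

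\bigskip

{\bf Introduction}

Sumour and Shabat \cite{sumour} observed that Ising spins on directed Barab\'asi-Albert networks \cite{ba} keep reversing their magnetisation, and Lima and Stauffer \cite{ls} found that the behaviour on these networks depends on the spin-flip algorithm. Lima \cite{lima} then simulated the Potts model with the heat-bath algorithm, for $q=3$ and $8$ states, $z=2$ and $7$ neighbours per added site, and up to $8000$ sites. He reported a first-order transition in all four cases. This conclusion is repeated in the review \cite{review}, and to our knowledge it has been neither proved nor corrected. Lipowski et al.\ \cite{lip} analysed the heat-bath Ising model on a different family, directed random graphs, by means of a single-site equation.

Antunovi\'c, Mossel and R\'acz \cite{amr} studied preferential attachment graphs in which each new site takes a colour that depends on the colours of its neighbours. For two colours they proved that the colour fractions converge and identified the possible limits. They conjectured convergence for any number of colours. Haslegrave and Jordan \cite{hj} disproved this with a three-colour example, and proved it for a rule whose limit is always uniform. Briend, Devroye and Lugosi \cite{bdl} found the threshold for a two-colour noisy majority rule under uniform attachment. None of these results covers the Potts rule with $q\ge3$.

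Here we determine, for all $q\ge3$ and $z\ge2$, whether the Potts model has a transition, where it lies, and what its order is. The stationary state turns out to be a process of the type introduced in \cite{amr}, and we use their reduction to degree-weighted colour fractions. The new ingredients are a three-colour inequality (Lemma 2) and its use, together with a martingale for each pair of colours, to reduce the problem to one dimension. They also give the convergence conjectured in \cite{amr} for the heat-bath rule.

\bigskip

{\bf Model and Method}

The network starts from a core of $z+1$ sites joined in a complete graph, so that each core site is influenced by the other $z$. Every further site selects $z$ older sites as its neighbours. The selections are independent, repetitions are allowed, and the probabilities are proportional to the degrees, counted without regard to direction. The new site is influenced by the sites it selects but does not influence them.

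Each site carries a colour $\sigma_i\in\{1,\dots,q\}$. Throughout, $q\ge3$, $z\ge2$, $0<K=J/k_BT<\infty$ and $w=e^K$. If $k_a$ neighbours of a site have colour $a$, a heat-bath update gives it colour $a$ with probability
\begin{equation}\label{hb}
\pi_a(k)=w^{k_a}/Z(k),\qquad Z(k)=\sum_b w^{k_b}.
\end{equation}
One Monte Carlo step updates all $N$ spins. The order is not specified in \cite{lima}. We take the order of birth $1,2,\dots,N$, and consider random updating in Theorem 4.

The core feels no other site, so it relaxes to the Potts Gibbs distribution on the complete graph. Every other spin is redrawn after its neighbours have been redrawn. The stationary state at the end of a sweep is therefore obtained exactly by drawing the core from its Gibbs distribution and then drawing $\sigma_{z+2},\sigma_{z+3},\dots$ in turn from (\ref{hb}). This places all sizes $N$ on one probability space, with probability $\PP$ and expectation $\EE$. The thermal average $\langle\cdot\rangle$ is the expectation given the network $\cN$, and $[\cdot]_{av}$ is the average over $\cN$.

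Let $Y_{N,a}$ be the fraction of sites of colour $a$. As in \cite{lima}, we consider
\[
M_N=\frac{q\max_aY_{N,a}-1}{q-1},\qquad
e_N=-\frac1N\sum_i\sum_{j\text{ neighbour of }i}\delta_{\sigma_i\sigma_j},
\]
and the susceptibility, specific heat and energetic cumulant
\[
\chi_N=KN[\langle M_N^2\rangle-\langle M_N\rangle^2]_{av},\qquad
C_N=K^2N[\langle e_N^2\rangle-\langle e_N\rangle^2]_{av},
\]
\[
B_N=\Big[1-\frac{\langle e_N^4\rangle}{3\langle e_N^2\rangle^2}\Big]_{av}.
\]
The signs of a first-order transition used in \cite{lima} are nonzero limits of the three indicators $\chi_N/N$, $C_N/N$ and $2/3-B_N$, taken at their maxima in $K$.

For a probability vector $p$, let $E$ and $E'$ denote averages over a multinomial vector $k$ with probabilities $p$ and with $z$ and $z-1$ trials, respectively. Define the polynomials
\begin{equation}\label{FG}
F_a(p)=E\,\pi_a(k),\qquad G_{ab}(p)=\frac{F_a(p)-F_b(p)}{p_a-p_b}.
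\end{equation}
In game theory $F$ is known as a sampling logit rule \cite{osawa}. Let $\be_a$ be the unit vectors, $u=(1/q,\dots,1/q)$ and $p(m)=m\be_1+(1-m)u$. We put
\begin{equation}\label{R}
R(m,K)=G_{12}(p(m)),\qquad \lambda=R(0,K),\qquad g(m)=mR(m,K).
\end{equation}
Then $F(p(m))=p(g(m))$. The function $R$ is a polynomial in $m$ of degree at most $z-1$, with coefficients rational in $w$, and
\begin{equation}\label{R1}
R(1,K)=\frac{w^z-1}{w^z+q-1}<1 .
\end{equation}
Finally, $\varepsilon(m)=E\sum_ak_a\pi_a(k)$, evaluated at $p=p(m)$. The letters $c,C$ denote positive constants that may depend on $q,z,K$ and may change from line to line.

\bigskip

{\bf Results and Discussion}

\begin{theorem}
Almost surely, $Y_N$ converges to $p(m_\infty)$ up to a permutation of the colours, where the random number $m_\infty$ is either $0$ or a root of $R(m,K)=1$ in $(0,1)$. Moreover $M_N\to m_\infty$ and $e_N\to-\varepsilon(m_\infty)$. If $\lambda\ge1$, then $m_\infty>0$ almost surely. On the event $m_\infty=0$, the quantity $N^{(1-\lambda)/2}M_N$ converges almost surely to a finite and strictly positive limit.
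\end{theorem}

\begin{theorem}
Let $z=2$. For every $K$ we have $m_\infty=0$ almost surely, and the three indicators tend to zero. The decay exponent of $M_N$ is
\begin{equation}\label{expo}
\frac{1-\lambda}{2}=\frac{q-2}{2(2w+q-2)}+\frac1{w^2+q-1}.
\end{equation}
\end{theorem}

\begin{theorem}
Let $z\ge3$. For each $m\in[0,1)$ the equation $R(m,K)=1$ has a unique solution $K=K(m)$. Put
\[
K_c=\min_{0\le m<1}K(m),\qquad K_*=K(0),
\]
and let $m_c$ be the largest minimiser. Then $0<K_c<K_*<\infty$ and $m_c>0$, and the following hold.

(a) For $K<K_c$, $m_\infty=0$ almost surely and the three indicators tend to zero.

(b) $\inf_{K\ge K_c}\PP(m_\infty\ge m_c)>0$. Hence $\lim_N[\langle M_N\rangle]_{av}$ jumps from zero to a positive value at $K_c$.

(c) For $K_c\le K<K_*$, both $0$ and the largest root $m_+(K)\ge m_c$ of $R=1$ in $(0,1)$ are values of $m_\infty$ with positive probability, and $\chi_N/N$ has a positive limit. Except for finitely many such $K$, so do $C_N/N$ and $2/3-B_N$.

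(d) For $K\ge K_*$, $m_\infty>0$ almost surely.

(e) As $z\to\infty$ at fixed $q$,
\[
zK_*\to q,\qquad zK_c\to\min_{0<m<1}\frac1m\ln\frac{1+(q-1)m}{1-m}.
\]
\end{theorem}

\begin{theorem}
Suppose that $z=2$, or that $z\ge3$ and $K<K_c$. Then $\theta=\max_{0\le m\le1}R(m,K)<1$ and $[\langle M_N^2\rangle]_{av}\le CN^{-(1-\theta)}$. This holds both for sweeps and in the stationary state of the dynamics that updates one randomly chosen site at a time.
\end{theorem}

Theorems 2 and 4 contradict the transition reported in \cite{lima} for $z=2$, while Theorem 3 establishes the one reported for $z=7$. Equation (\ref{expo}) suggests why the absence of order is hard to see numerically. For $q=3$ and $w=20$ the exponent is below $0.015$, so the power changes by only about $5\%$ between $N=250$ and $N=8000$. The limit of $zK_c$ in (e) is the spinodal point of the Curie-Weiss Potts model \cite{cuff}, and not its equilibrium transition point.

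\medskip

{\it Inequalities for the heat-bath rule.} Write $\tau_{ab}k$ for $k$ with $k_a$ and $k_b$ exchanged. The first lemma is the classical pairing argument for multinomial averages; see \cite{rinott}, and \cite{dggn} for a recent use with the plurality rule.

\begin{lemma}
Let $k$ be multinomial with $r\ge1$ trials. Suppose that $h(\tau_{ab}k)=-h(k)$, and that $h(k)\ge0$ whenever $k_a>k_b$. Then the mean of $h$ equals $(p_a-p_b)Q(p)$, where $Q$ is a polynomial with nonnegative coefficients. If $h(k)>0$ whenever $k_a>k_b$, then $Q\ge c$ for all probability vectors.
\end{lemma}

\begin{proof}
Pairing $k$ with $\tau_{ab}k$ expresses the mean as
\begin{equation}\label{pair}
\sum_{k:\,k_a>k_b}h(k)\,\frac{r!}{\prod_jk_j!}\,(p_ap_b)^{k_b}\big(p_a^{k_a-k_b}-p_b^{k_a-k_b}\big)\prod_{j\ne a,b}p_j^{k_j}.
\end{equation}
Divide by $p_a-p_b$. In the strict case, the terms $k=r\be_a$ and $k=\be_a+(r-1)\be_j$ give $Q\ge c\sum_jp_j^{r-1}$, where the sum is over all colours.
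\end{proof}

Taking $h=\pi_a-\pi_b$ gives
\begin{equation}\label{Gpos}
c_0\le G_{ab}\le C\qquad\text{for some }c_0\in(0,1).
\end{equation}
Next put $\rho_b=(w-1)\pi_b/(1+(w-1)\pi_b)$, which is increasing in $\pi_b$. Then
\[
\pi(k+\be_b)=(1-\rho_b)\pi(k)+\rho_b\be_b,\qquad \partial_bF_a=zE'\pi_a(k+\be_b),
\]
where $\partial_b=\partial/\partial p_b$ and $F_a$ is regarded as a homogeneous polynomial. In particular $(\partial_a-\partial_b)F_a>0$. For distinct $a,i,j$ with $p_i\ge p_j$, Lemma 1 gives
\begin{equation}\label{A}
A_{a|ij}:=(\partial_j-\partial_i)F_a=zE'[\pi_a(\rho_i-\rho_j)]\ge c\,(p_i-p_j).
\end{equation}
Thus $F_a$ increases when probability is moved to colour $a$. It also increases when probability is moved from a more likely rival to a less likely one.

The next lemma is the main step. It says that the points $(p_a,F_a(p))$, $a=1,\dots,q$, lie on a strictly convex curve. By symmetry it applies to any three colours.

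\begin{lemma}
If $p_1>p_2>p_3$, then $G_{12}(p)-G_{23}(p)\ge c\,(p_1-p_3)$.
\end{lemma}

\begin{proof}
Write $A_1=A_{1|23}$, $A_2=A_{2|13}$ and $A_3=A_{3|12}$. We first show that
\begin{equation}\label{two}
A_3\le A_2,\qquad p_2A_1\le p_1A_2 .
\end{equation}
Let $t_d=1-(p_3/p_1)^d$ for $d\ge1$ and $t_d=0$ for $d\le0$. This sequence is nondecreasing. Put
\[
U(k)=t_{k_1-k_3}\,\pi_2(\rho_1-\rho_3)\ge0 .
\]
Pairing $k$ with $\tau_{13}k$ in (\ref{A}) gives $A_2=zE'U$. The corresponding pairings for $A_3$ and $A_1$ produce the factors $1-(p_2/p_1)^d$ and $1-(p_3/p_2)^d$, both of which are at most $t_d$. Hence
\[
A_3\le zE'[U\circ\tau_{23}],\qquad A_1\le zE'[U\circ\tau_{12}].
\]
Let $k_2>k_3$, and consider $U(\tau_{23}k)=t_{k_1-k_2}\pi_3(\rho_1-\rho_2)$. Either it vanishes, or each of its three factors is positive and at most the corresponding factor of $U(k)$. Lemma 1 with $h=U-U\circ\tau_{23}$ gives the first inequality in (\ref{two}).

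For the second we use the identity $zp_aE'\phi(k)=E[k_a\phi(k-\be_a)]$. With $V(k)=k_1U(k-\be_1)\ge0$ it gives $p_1A_2=EV$ and $p_2A_1\le E[V\circ\tau_{12}]$. Since $\pi_2(\rho_1-\rho_3)=\pi_2(k+\be_3)-\pi_2(k+\be_1)$, we have
\[
V(k)=k_1t_{k_1-k_3-1}\frac{w^{k_2}\delta_1}{Z(Z-\delta_1)},\qquad
V(\tau_{12}k)=k_2t_{k_2-k_3-1}\frac{w^{k_1}\delta_2}{Z(Z-\delta_2)},
\]
where $Z=Z(k)$ and $\delta_a=(w-1)(w^{k_a-1}-w^{k_3})<Z$. Let $k_1>k_2$. If $k_2\le k_3+1$, then $V(\tau_{12}k)=0$. Otherwise $\delta_1>\delta_2>0$ and
\[
w^{k_2}\delta_1-w^{k_1}\delta_2=(w-1)w^{k_3}(w^{k_1}-w^{k_2})>0 .
\]
In both cases $V(k)\ge V(\tau_{12}k)$, and Lemma 1 completes the proof of (\ref{two}).

Now put $\bar p=(p_1+p_2+p_3)/3$ and $x_a=p_a-\bar p$ for $a\le3$. For $0\le s\le1$ let $p^s_a=\bar p+sx_a$ for $a\le3$, with the other coordinates unchanged. Define
\[
v=(x_2-x_3,\;x_3-x_1,\;x_1-x_2),\qquad D(s)=\sum_{a\le3}v_aF_a(p^s).
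\]
Then $D(0)=0$ and $D(1)=(p_1-p_2)(p_2-p_3)(G_{12}-G_{23})$. Comparing the coefficients of $\partial_bF_a$, with $x_1+x_2+x_3=0$, shows that
\begin{equation}\label{Dprime}
D'(s)=3(x_2x_3A_1-x_1x_3A_2+x_1x_2A_3)+\sum_{b\le3}x_bv_b\,\partial_b(F_1+F_2+F_3),
\end{equation}
where the right side is evaluated at $p^s$. Note that $x_1>0>x_3$. Since $\sum_aF_a=1$ on the simplex, the last sum equals
\[
x_1(x_2-x_3)\sum_{a>3}A_{a|12}+|x_3|(x_1-x_2)\sum_{a>3}A_{a|23}\ \ge\ 0 .
\]
If $x_2\le0$, the first inequality in (\ref{two}) shows that the first bracket in (\ref{Dprime}) is at least $x_1(x_2-x_3)A_2$. If $x_2>0$, the second inequality shows that it is at least
\[
|x_3|(x_1A_2-x_2A_1)\ge|x_3|\,\frac{\bar p\,(x_1-x_2)}{p^s_2}\,A_2\ge\tfrac23|x_3|(x_1-x_2)A_2 .
\]
Both $x_1$ and $|x_3|$ are at least $(x_1-x_3)/3$, and $A_2\ge cs(x_1-x_3)$ by (\ref{A}). In either case
\[
D'(s)\ge cs\,(x_1-x_2)(x_2-x_3)(x_1-x_3).
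\]
Integrating over $s$ proves the lemma.
\end{proof}

By symmetry, $G_{ab}(p)=\lambda+\mu(p_a+p_b-2/q)+O(|p-u|^2)$ on the simplex, with the same $\mu$ for all pairs. Lemma 2 at $p=u+s(\be_1-\be_3)$, $s\downarrow0$, gives $\mu>0$. Therefore
\begin{equation}\label{slope}
\partial_mR(0,K)=\mu\,(q-2)/q>0 .
\end{equation}
This is what makes the transition discontinuous.

\begin{lemma}
(i) If $0\le m\le1$ and $p_b\le(1-m)/q$ for all $b\ge2$, then $F_b(p)\le(1-g(m))/q$ for all $b\ge2$.

(ii) With $\theta=\max_{[0,1]}R$, we have $F_a(p)-1/q\le\theta\,(p_a-1/q)_+$.

(iii) $\partial_KR(m,K)>0$ for $0\le m\le1$.
\end{lemma}

\begin{proof}
(i) Move probability from colour 1 to each of the other colours until $p(m)$ is reached. Colour 1 remains the most likely, so by (\ref{A}) and the remark after it no $F_b$ with $b\ge2$ decreases.

(ii) Take $a=1$ and equalise $p_2,\dots,p_q$ by transfers from larger to smaller coordinates. This does not decrease $F_1$. At the final point $F_1-1/q=G_{12}\,(p_1-1/q)$. Here $G_{12}>0$, and $G_{12}\le\theta$ if $p_1\ge1/q$.

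(iii) At $p(m)$ we have $F_1=1/q+(1-1/q)mR$, and $\partial_KF_1=\sum_{b\ge2}E[\pi_1\pi_b(k_1-k_b)]$. By Lemma 1 each term is $m$ times a strictly positive polynomial.
\end{proof}

{\it The colour fractions.} Let $X_{n,a}$ be the fraction of the total degree carried by colour $a$ when the network has $n$ sites. Let $\cF_n$ contain the network and the spins up to site $n$. Given $\cF_n$, the neighbours of site $n+1$ have independent colours with law $X_n$. Of the $2z$ new link ends, $z$ take the colours of these neighbours and $z$ take the colour of the new site. Hence, as in \cite{amr},
\begin{equation}\label{urn}
X_{n+1}=X_n+\frac{\gamma_n}2\big(F(X_n)-X_n\big)+\gamma_n\xi_{n+1},\qquad \gamma_n=\frac2{2n+1-z},
\end{equation}
with $\EE[\xi_{n+1}|\cF_n]=0$ and $|\xi_{n+1,a}|\le1$. Whatever its neighbours are, the new spin takes each colour with probability at least $1/(qw^z)$. So $\xi_{n+1,a}-\xi_{n+1,b}$ has conditional variance at least $c$ for $a\ne b$. Write $d_{ab}(n)=X_{n,a}-X_{n,b}$.

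\begin{lemma}
Almost surely, for all $a\ne b$, the sign of $d_{ab}(n)$ is eventually constant and nonzero, and
\begin{equation}\label{log}
\ln|d_{ab}(n)|=\frac12\sum_{j<n}\gamma_j\big(G_{ab}(X_j)-1\big)+\text{a convergent sequence}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Pi_n=\prod_{j<n}[1+\gamma_j(G_{ab}(X_j)-1)/2]>0$, which is $\cF_{n-1}$-measurable. By (\ref{urn}), $L_n=d_{ab}(n)/\Pi_n$ is a martingale with increments $\gamma_j(\xi_{j+1,a}-\xi_{j+1,b})/\Pi_{j+1}$. By (\ref{Gpos}),
\[
\Pi_j/\Pi_n\ge c\,(j/n)^{-(1-c_0)/2}\quad(j\ge n),\qquad \Pi_j/\Pi_n\le C\quad(n\le j\le2n).
\]
The first bound shows that the increments after time $n$ are bounded by $\cF_n$-measurable numbers whose squares sum to at most $Cs_n^2$, where $s_n^2=1/(n\Pi_n^2)$. So $L_n$ converges to a finite limit $L$, and Azuma's inequality gives $\EE[(L-L_n)^4|\cF_n]\le Cs_n^4$. The second bound and the lower bound on the variance give $\EE[(L-L_n)^2|\cF_n]\ge cs_n^2$.

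We exclude $L=0$ by a moment argument, in the spirit of \cite{pem90}. By the Cauchy-Schwarz inequality,
\[
\PP(L\ne0|\cF_n)\ge\frac{\EE[L^2|\cF_n]^2}{\EE[L^4|\cF_n]}\ge\frac{(L_n^2+cs_n^2)^2}{8(L_n^4+Cs_n^4)}\ge c'>0,
\]
with $c'$ independent of $n$. By L\'evy's zero-one law the left side tends to the indicator of $\{L\ne0\}$. Thus $L\ne0$ almost surely. Taking logarithms in $d_{ab}(n)=L_n\Pi_n$ and using $\sum\gamma_j^2<\infty$ gives (\ref{log}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma 4 we may relabel the colours so that $X_{n,1}>\dots>X_{n,q}$ for all large $n$. There are two cases.

{\it Case 1:} $\sum_j\gamma_jd_{1q}(j)<\infty$. Since $|G_{ab}(X_j)-\lambda|\le Cd_{1q}(j)$ for large $j$, (\ref{log}) shows that $n^{(1-\lambda)/2}d_{ab}(n)$ has a finite positive limit for all $a<b$. The sum can then be finite only if $\lambda<1$. Hence $X_n\to u$, and we put $m_\infty=0$.

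{\it Case 2:} $\sum_j\gamma_jd_{1q}(j)=\infty$. By (\ref{log}) and Lemma 2 for the colours $1,2,q$,
\[
\ln\frac{d_{12}(n)}{d_{2q}(n)}\ge c\sum_{j<n}\gamma_jd_{1q}(j)-O(1)\longrightarrow\infty .
\]
With $m_n=d_{12}(n)$, this gives $X_n=p(m_n)+o(m_n)$ and
\begin{equation}\label{oned}
\ln m_n=\frac12\sum_{j<n}\gamma_j\big(R(m_j,K)-1+o(m_j)\big)+\text{a convergent sequence}.
\end{equation}
By (\ref{R1}), the polynomial $R-1$ has finitely many zeros. If $m_n$ did not converge, it would cross some closed interval in $(0,1)$ free of zeros infinitely often in both directions, with steps tending to zero. But (\ref{oned}) forbids late crossings against the sign of $R-1$. So $m_n$ tends to a limit $m_\infty$.

Suppose that $m_\infty=0$. If $\lambda<1$, then $m_n$ decays as a power of $n$ by (\ref{oned}). So does $d_{1q}(n)\sim m_n$, contrary to the assumption of Case 2. If $\lambda\ge1$, the terms of the sum in (\ref{oned}) are eventually positive by (\ref{slope}), so $m_n$ cannot tend to zero. Hence $m_\infty>0$. Now (\ref{oned}) forces $R(m_\infty,K)=1$.

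In both cases $X_n\to p(m_\infty)$, which is a fixed point of $F$. Given $\cF_n$, the spin $\sigma_{n+1}$ has law $F(X_n)$. By Azuma's inequality and the Borel-Cantelli lemma, almost surely
\[
Y_N=\frac1N\sum_{n<N}F(X_n)+O(N^{-1/2}\ln N).
\]
Thus $Y_N\to p(m_\infty)$. The same argument, applied to the number of neighbours that agree with $\sigma_{n+1}$, gives $e_N\to-\varepsilon(m_\infty)$.

In Case 1 we have $F_1(X_n)-F_b(X_n)\sim\lambda d_{1b}(n)$ for $b\ge2$, and $\lambda>0$ by (\ref{Gpos}). So $N^{(1-\lambda)/2}(Y_{N,1}-Y_{N,b})$ has a finite positive limit. For large $N$, $(q-1)M_N=\sum_b(Y_{N,1}-Y_{N,b})$, which proves the last assertion.
\end{proof}

This proof does not use the shape or the colouring of the core, which affect only the constant in the denominator of $\gamma_n$. It therefore proves the convergence conjectured in \cite{amr} for the rule (\ref{hb}).

Both $M_N$ and $e_N$ are bounded, and $\langle|e_N|\rangle\ge c$ because each link joins equal colours with probability at least $c$. Writing $\varepsilon_\infty=\varepsilon(m_\infty)$, dominated convergence gives
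\begin{equation}\label{ind}
\begin{gathered}
\frac{\chi_N}N\to K\,\EE\,{\rm Var}(m_\infty|\cN),\qquad
\frac{C_N}N\to K^2\,\EE\,{\rm Var}(\varepsilon_\infty|\cN),\\
\frac23-B_N\to\frac13\,\EE\,\frac{{\rm Var}(\varepsilon_\infty^2|\cN)}{\EE[\varepsilon_\infty^2|\cN]^2}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem 2]
Put
\[
\alpha=\frac{w^2-1}{w^2+q-1}<1,\qquad \beta=\frac{2(w-1)}{2w+q-2}<1 .
\]
Two neighbours of colour $a$ give $\pi=\alpha\be_a+(1-\alpha)u$. Neighbours of colours $a\ne b$ give $\pi=\beta(\be_a+\be_b)/2+(1-\beta)u$. Therefore
\[
G_{ab}(p)=\alpha(p_a+p_b)+\beta(1-p_a-p_b)<1 .
\]
So $R=1$ has no root in $[0,1]$, and $\lambda=2\alpha/q+(1-2/q)\beta$, which is (\ref{expo}). Apply Theorem 1 and (\ref{ind}).
\end{proof}

{\it The ordered phase.} At $K_c$ the graph of $g$ only touches the diagonal at $m_c$. For two colours such touchpoints are known to be possible limits \cite{pem91,amr}. We need a version for $q$ colours that is uniform in $K$.

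\begin{lemma}
Let $m_0\in(0,1)$, and suppose that the function $g_0$, equal to $g$ at coupling $K_0$, satisfies $g_0(m)\ge m-C_0(m-m_0)^2$ on $[0,1]$ for some $C_0>0$. Then the following holds for all sufficiently large $n_0$, uniformly in $K\ge K_0$. On the event that the first $n_0$ spins have colour 1, $\PP(m_\infty\ge m_0|\cF_{n_0})\ge2/3$.
\end{lemma}

\begin{proof}
In this proof no constant depends on $K$. For $b\ge2$ let $T_b(n)=q\sum_{j\ge n}\gamma_j\xi_{j+1,b}$. By Azuma's inequality, $|T_b(n)|>n^{-1/3}$ has conditional probability at most $2e^{-cn^{1/3}}$. So for large $n_0$, with probability at least $2/3$, we have $|T_b(n)|\le n^{-1/3}$ for all $b$ and all $n\ge n_0$. We work on this event.

Put $\nu_b(n)=1-qX_{n,b}-T_b(n)$. By (\ref{urn}),
\[
\nu_b(n+1)=\Big(1-\frac{\gamma_n}2\Big)\nu_b(n)+\frac{\gamma_n}2\big(1-qF_b(X_n)-T_b(n)\big).
\]
We claim that $\nu_b(n)\ge\ell_n:=m_0+1/(C_0\ln n)$ for all $b\ge2$ and $n\ge n_0$. This is true at $n_0$, where $X_{n_0,b}=0$. If it is true at $n$, then Lemma 3(i) and (iii) give $1-qF_b(X_n)\ge g_0(\ell_n-n^{-1/3})$. Hence
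\[
\nu_b(n+1)\ge\ell_n-\frac{\gamma_n}2\Big(\frac1{C_0\ln^2n}+Cn^{-1/3}\Big).
\]
The subtracted term is asymptotic to $1/(2C_0n\ln^2n)$, whereas $\ell_n-\ell_{n+1}\sim1/(C_0n\ln^2n)$. For large $n_0$ the induction therefore closes. It follows that $\lim X_{n,b}\le(1-m_0)/q$ for all $b\ge2$, so $m_\infty\ge m_0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
As $K\to\infty$, $\pi$ tends to the uniform distribution $\pi^\infty$ on the most frequent colours of $k$. In this limit, at $p(m)$,
\[
(1-1/q)\,m\,(R-1)=F_1-p_1=\frac1z\sum_{b\ge2}E[k_b\pi^\infty_1-k_1\pi^\infty_b].
\]
For $k_1>k_b$ the expression in brackets equals $k_b\pi_1^\infty\ge0$. It is positive for $k_1=z-1$, $k_b=1$, because $z\ge3$. So (\ref{pair}) shows that $R(m,\infty)>1$ for $0\le m<1$.

Since $R(m,0)=0$, Lemma 3(iii) gives a unique $K(m)\in(0,\infty)$. It is real analytic on $[0,1)$ by the implicit function theorem. By (\ref{R1}), $K(m)\to\infty$ as $m\to1$, so the minimum $K_c$ is attained. By (\ref{slope}), $K'(0)<0$. Hence $K_c<K_*$ and $m_c>0$.

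For $K<K_c$ we have $R<1$ on $[0,1]$, and for $K\ge K_*$ we have $\lambda\ge1$. Parts (a) and (d) follow from Theorem 1 and (\ref{ind}).

(b) At $K_c$ the polynomial $g(m)-m$ is nonpositive on $[0,1]$ and vanishes at the interior point $m_c$. This zero is multiple, so Lemma 5 applies with $K_0=K_c$ and $m_0=m_c$. For every $K$, the first $n_0$ spins all have colour 1 with probability at least $q^{-n_0}$. Thus $\PP(m_\infty\ge m_c)\ge\frac23q^{-n_0}$ for all $K\ge K_c$.

(c) Since $R(m_c,K)\ge1>R(1,K)$, the root $m_+\ge m_c$ exists. If it is multiple, apply Lemma 5 with $K_0=K$ and $m_0=m_+$. If it is simple, apply it with $m_0$ slightly below $m_+$, so that $R>1$ on $[m_0,m_+)$. In both cases, colouring the first $n_0$ sites with colour 1 leads to $m_\infty=m_+$ with probability at least $2/3$.

For the disordered outcome, put $S(p)=\sum_{a<b}(p_a-p_b)^2$. Since $\lambda<1$, we can choose $\delta>0$ such that all $G_{ab}\le1$ on $\{S\le\delta\}$, and such that $S(p(m))>\delta$ for every positive root $m$. While $S(X_n)\le\delta$, (\ref{urn}) gives $\EE[S(X_{n+1})|\cF_n]\le S(X_n)+C\gamma_n^2$. By optional stopping, $S(X_n)$ exceeds $\delta$ at some $n\ge n_0$ with conditional probability at most $(S(X_{n_0})+C/n_0)/\delta$. If it never does, then $m_\infty=0$.

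Let $H$ be the event that each of the sites $z+2,\dots,n_0$ sends all its links to its predecessor. It has positive probability. On $H$, colouring the first $n_0$ sites cyclically gives $X_{n_0}=u+O(1/n_0)$. For large $n_0$ this colouring leads to $m_\infty=0$ with probability at least $2/3$.

Given $H$, the later growth of the network has the same law under both colourings. So the networks for which $m_\infty=0$ has positive thermal probability have conditional probability at least $2/3$, and the same is true for $m_\infty=m_+$. With conditional probability at least $1/3$, both values are possible on the same network. By (\ref{ind}), $\chi_N/N$ has a positive limit. So do the other two indicators, unless $\varepsilon(m_+)=\varepsilon(0)$.

Let $\Lambda(m)$ be $\varepsilon(m)-\varepsilon(0)$ at coupling $K(m)$. It is real analytic on $[0,1)$. As $m\to1$ its first term tends to $z$. Its second term is at most the value of $E\max_ak_a$ at $p=u$, which is less than $z$. So $\Lambda$ is not identically zero, and it has finitely many zeros in $[0,m_+(K_*)]$. Since $K=K(m_+(K))$, only finitely many $K$ are exceptional.

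(e) At $p(m)$ we have $g'(m)=(\partial_1-\partial_2)F_1=zE'[\rho_1(1-\pi_1)+\pi_1\rho_2]$. Put $K=t/z$ and let $z\to\infty$. Then $z\rho_a-t\pi_a\to0$ uniformly, and $k/z$ concentrates at $p(m)$. Hence $g'$ converges, uniformly on $[0,1]$, to the derivative of
\[
g_\infty(m)=\frac{e^{tm}-1}{e^{tm}+q-1}.
\]
So $R\to g_\infty(m)/m$ uniformly. This limit is strictly increasing in $t$. It equals 1 at $t=m^{-1}\ln[(1+(q-1)m)/(1-m)]$ for $0<m<1$, and at $t=q$ for $m=0$. Both assertions follow from Lemma 3(iii).
\end{proof}

\begin{proof}[Proof of Theorem 4]
We have already seen that $\theta<1$. Random updating has the same stationary state as updating at the rings of independent rate-one Poisson clocks. For either dynamics, take the stationary process over all times $t$. The first $n$ sites evolve without reference to later ones. Let $\cF_n$ now contain their links and their entire history.

The spin of site $n+1$ at time $t$ was drawn from the colours that its neighbours had at time $t-\zeta$. For sweeps $\zeta=0$, and for Poisson clocks $\zeta$ is an independent exponential variable. Given $\cF_n$, this spin therefore has law $\bar F_n(t)$, the average of $F(X_n(t-\zeta))$ over $\zeta$. Equation (\ref{urn}) holds at each time $t$, with $\bar F_n(t)$ in place of $F(X_n)$.

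Let $\eta_n$ be the $L^2(\PP)$ norm of $(X_{n,a}(t)-1/q)_+$, which does not depend on $t$. By Lemma 3(ii) and Minkowski's inequality, the norm of $(\bar F_{n,a}(t)-1/q)_+$ is at most $\theta\eta_n$. Using $(x+y)_+^2\le x_+^2+2x_+y+y^2$ for the noise term, we obtain
\[
\eta_{n+1}^2\le\Big(1-\frac{1-\theta}2\gamma_n\Big)^2\eta_n^2+\gamma_n^2 .
\]
Since $0<\theta<1$, it follows that $\eta_n^2\le Cn^{-(1-\theta)}$. Finally, $Y_{N,a}(t)$ differs from $N^{-1}\sum_{n<N}\bar F_{n,a}(t)$ by a martingale average and a core term, of total norm $O(N^{-1/2})$. So $(Y_{N,a}-1/q)_+$ has norm at most $CN^{-(1-\theta)/2}$ for each $a$, and so has $M_N$.
\end{proof}

\bigskip

{\bf Conclusion}

We have shown that the heat-bath Potts model on directed Barab\'asi-Albert networks, swept in order of birth, has no transition for $z=2$ and a first-order transition for every $z\ge3$, whatever the number $q\ge3$ of states. The connectivity thus decides whether there is a transition, and $q$ does not affect its order. On the square lattice, by contrast, the order changes between $q=4$ and $q=5$ \cite{wu}. The transition also differs from an equilibrium one in that order and disorder both occur throughout the interval $[K_c,K_*)$.

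Two questions are left open. We have not proved that $K(m)$ has a single local minimum for general $z$, so we do not exclude nonzero values of $m_\infty$ other than $m_+$. For random updating with $z\ge3$ we have proved only that there is no order below $K_c$, and the transition point of that dynamics may be larger.

\begin{thebibliography}{99}
\bibitem{sumour} M.A. Sumour and M.M. Shabat, Int. J. Mod. Phys. C 16, 585 (2005).
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science 286, 509 (1999).
\bibitem{ls} F.W.S. Lima and D. Stauffer, Physica A 359, 423 (2006); cond-mat/0505477.
\bibitem{lima} F.W.S. Lima, Commun. Comput. Phys. 2, 522 (2007); cond-mat/0608137.
\bibitem{review} F.W.S. Lima and J.A. Plascak, Magnetic models on various topologies, arXiv:1310.5742.
\bibitem{lip} A. Lipowski, A.L. Ferreira, D. Lipowska and K. Gontarek, Phys. Rev. E 92, 052811 (2015); arXiv:1510.00423.
\bibitem{amr} T. Antunovi\'c, E. Mossel and M.Z. R\'acz, Combin. Probab. Comput. 25, 797 (2016); arXiv:1307.2893.
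\bibitem{hj} J. Haslegrave and J. Jordan, Non-convergence of proportions of types in a preferential attachment graph with three co-existing types, arXiv:1805.10071.
\bibitem{bdl} S. Briend, L. Devroye and G. Lugosi, Broadcasting in random recursive dags, arXiv:2306.01727.
\bibitem{osawa} M. Osawa, Sampling logit equilibrium and endogenous payoff distortion, arXiv:2603.09539.
\bibitem{cuff} P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres and A. Sly, J. Stat. Phys. 149, 432 (2012).
\bibitem{rinott} Y. Rinott, Israel J. Math. 15, 60 (1973).
\bibitem{dggn} N. D'Archivio, G. Giakkoupis, F. Giroire and E. Natale, Plurality consensus for $h$-majority via first-repetition rules, arXiv:2611.16037.
\bibitem{pem90} R. Pemantle, J. Theoret. Probab. 3, 627 (1990).
\bibitem{pem91} R. Pemantle, Proc. Amer. Math. Soc. 113, 235 (1991).
\bibitem{wu} F.Y. Wu, Rev. Mod. Phys. 54, 235 (1982).
\end{thebibliography}

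\end{document}
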